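# Sharp sensitivity bounds for principal ignorability with arbitrary, unidentified principal strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Lu and Yang (2026) characterized the complier outcome distributions allowed by an odds-ratio relaxation of principal ignorability. Their theorem assumes two arms and binary, monotone receipt, so the stratum proportions are identified. We remove these assumptions. For finitely many arms, arbitrary receipt and outcome spaces, and every sensitivity level in $[1,\infty]$, we characterize the compatible distributions of all principal strata jointly. The identified set is convex even when the proportions are unknown, and a Choquet integral formula gives sharp bounds. For any one target stratum, a single unmeasured binary variable generates the whole set at a common sensitivity level. We determine exactly when bounds computed under monotonicity remain valid without it. For finitely many strata, we construct efficient endpoint estimators and confidence bounds that tolerate inconsistent principal scores in randomized trials. We also characterize maximin policies, which may have to randomize.

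## 1 Introduction

Principal stratification groups individuals by the treatment they would receive under each assignment (Frangakis and Rubin, 2002). An observed assignment–receipt group mixes several strata, and randomization reveals neither their proportions nor their outcome distributions. With binary receipt, monotonicity identifies the proportions. Principal ignorability (PI) then identifies the stratum means (Ding and Lu, 2017; Jiang, Yang and Ding, 2022). Neither assumption can be verified, and with multivalued receipt even monotonicity generally leaves the proportions unknown.

Park, Lu and Yang (2026), hereafter PLY, relax PI by bounding how much the outcome can change the odds of being a complier, in the spirit of Tan (2006). Their main theorem shows that the compatible pairs of conditional complier laws form a product of two density-ratio classes. It assumes two arms, binary monotone receipt, finite sensitivity parameters and strictly interior mixtures. They list non-monotone receipt as a direction for future work. The difficulty is that the unknown proportions determine both the sensitivity limits and the covariate distribution of the target population.

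Earlier work without monotonicity treats other parts of this problem. Tong et al. (2025) retain PI and fix the proportions through a known odds ratio. Chen, Harhay and Li (2026) use that parameterization and relax PI through the means of a bounded outcome. At the other extreme, trimming bounds leave departures from PI unrestricted (Zhang and Rubin, 2003; Lee, 2009). In that case, Semenova, Khandamiryan and Korobka (2026), hereafter SKK, optimize over unknown covariate-specific proportions for finitely many strata. They obtain efficient estimators for binary selection, and efficient influence functions for a wider class of models with finite outcomes. Ji, Lei and Spector (2023) give conservative inference for such bounds by duality.

We treat unknown proportions at every sensitivity level, with receipt that may be multivalued or continuous. Theorem 1 characterizes the compatible laws of all strata and shows that they form a convex set. It contains PLY's theorem and strengthens it even in their setting: every admissible pair arises from a law that obeys the odds restriction for *every* set of strata, and in which an unmeasured binary variable restores PI. Theorem 2 gives sharp bounds on functionals that involve several strata at once.

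We then turn to inference and policy choice with finitely many strata. Theorem 3 gives efficient estimation with continuous outcomes, and a confidence bound that requires no density or margin condition. Theorem 4 characterizes maximin policies.

Section 2 gives the setting and Section 3 the characterization. Section 4 derives and estimates the bounds, and Section 5 treats policies. Proofs are in the Appendix.

## 2 Problem setup

### 2.1 Assignment and receipt

We observe $O=(X,Z,S,Y)\sim P$. The assignment $Z$ takes values in a finite set $\mathcal Z$. The covariates $X$, receipt $S$ and outcome $Y$ take values in standard Borel spaces. Write $e_z(X)=P(Z=z\mid X)$, and let $U=(S(z))_{z\in\mathcal Z}$ be the principal stratum.

**Assumption 1 (Consistency and exchangeability).** Almost surely, $S=S(Z)$, $Y=Y(Z)$ and $e_z(X)>0$ for all $z$. Moreover, $(U,(Y(z))_z)\perp Z\mid X$.

The law $P_z$ of $(X,S(z),Y(z))$ is then identified. We write $E_z$ for expectation under $P_z$, and $F_z(\cdot\mid x,s)$ for the law of $Y$ given $X=x$, $Z=z$, $S=s$.

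### 2.2 Principal stratification

**Assumption 2 (Stratum model).** The law $\Gamma$ of $(X,U)$ belongs to a nonempty convex set $\mathcal C$ of laws whose $(X,S(z))$ marginals agree with those of $P_z$.

Taking $\mathcal C$ to be all such laws imposes nothing. Smaller choices express monotonicity or a bound on the proportion of defiers.

A *label* $T$ is a Borel function of $(X,U)$ with values in a standard Borel space. It records the distinctions between strata that are of interest. Examples are the complier indicator, the indicator of $S(1)-S(0)>c$ for a continuous dose, and $T=U$. Let $\gamma_z^\Gamma$ be the conditional law of $T$ given $(X,S(z))$ under $\Gamma$.

## 3 Distributional sensitivity for all principal strata

### 3.1 Admissible membership probabilities

Fix $\Lambda_z\in[1,\infty]$. For $v\in[0,1]$, put

$$
h_z(v)=\frac{\Lambda_zv}{\Lambda_zv+1-v},\qquad \ell_z(v)=1-h_z(1-v), \tag{1}
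$$

with $h_z\equiv1$ if $\Lambda_z=\infty$. The function $h_z$ is concave and $\ell_z$ is convex. Let $\theta_z=\Lambda_z/(1+\Lambda_z)$, with $\theta_z=1$ if $\Lambda_z=\infty$, and let $\tau_z(v)=\theta_zv+(1-\theta_z)(1-v)$. Then

$$
\tau_z(v)h_z(v)=\theta_zv,\qquad \{1-\tau_z(v)\}\ell_z(v)=(1-\theta_z)v. \tag{2}
$$

For a probability measure $\gamma$, let $K_z(\gamma)$ be the set of probability measures $w$ such that $w(B)\le h_z\{\gamma(B)\}$ for every Borel set $B$. Taking complements gives $w(B)\ge\ell_z\{\gamma(B)\}$. Thus the odds of each event under $w$ and $\gamma$ differ by a factor of at most $\Lambda_z$.

Under a full-data law, let $w_z$ be the conditional law of $T$ given $(X,S(z),Y(z))$. Define $\mathfrak P_T$ as the set of full-data laws that preserve $P$, satisfy Assumptions 1 and 2, and have $w_z\in K_z(\gamma_z^\Gamma)$ almost surely in each arm.

With binary monotone receipt and $T$ the complier indicator, $\mathfrak P_T$ is PLY's model. The smaller model $\mathfrak P_U\subseteq\mathfrak P_T$ restricts the odds of every set of strata. It reduces to distributional PI when all $\Lambda_z=1$.

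### 3.2 Characterization of compatible distributions

A full-data law induces a pair $(\Gamma,w)$, where $w=(w_z)_z$. This pair determines the law of $(X,S(z),Y(z),T)$, namely $P_z\otimes w_z$. Let $\mathcal G_T$ consist of all pairs with $\Gamma\in\mathcal C$ and

$$
w_z\in K_z(\gamma_z^\Gamma),\qquad E_z[w_z\mid X,S]=\gamma_z^\Gamma\qquad P_z\text{-almost surely},\quad z\in\mathcal Z. \tag{3}
$$

**Theorem 1 (Compatible distributions for arbitrary strata).** For every label $T$ and all $\Lambda_z\in[1,\infty]$, the following hold.

1. The pairs induced by $\mathfrak P_T$ and the pairs induced by $\mathfrak P_U$ both form exactly $\mathcal G_T$.
2. The sets $\mathfrak P_T$ and $\mathcal G_T$ are convex.
3. If $T$ is binary, every pair in $\mathcal G_T$ is induced by a law in $\mathfrak P_U$ that carries unmeasured binary baseline variables $H_z$ with
$$
P(H_z=T\mid X,U)=\theta_z,\qquad Y(z)\perp U\mid X,S(z),H_z .
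$$
One can take $H_z=H_{z'}$ whenever $\Lambda_z=\Lambda_{z'}$.

By part 1, restricting the odds of other strata does not shrink the identified set for a given label. One sensitivity model therefore serves all targets.

By part 3, a common $\Lambda$ corresponds to one omitted binary covariate that classifies the target correctly with probability $\Lambda/(1+\Lambda)$ and restores PI in every arm. The construction adapts the extremal property of randomized response in differential privacy (Kairouz, Oh and Viswanath, 2015). With two arms and binary receipt, $T=\mathbb 1\{S(0)\ne S(1)\}$ determines the stratum within each observed group, so part 3 covers all four strata together.

The model depends on the outcomes only through the separate laws of $(X,U,Y(z))$. Their coupling given $(X,U)$ is free. An exclusion restriction therefore adds only the linear requirement that these laws agree on $\{S(z)=S(z')\}$, because one draw can then serve both arms.

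**Corollary 1 (Monotonicity is redundant for conditional complier laws).** Let $Z$ and $S$ be binary and $\Lambda_z<\infty$. Put $p_z=P(S=z\mid X,Z=z)$, suppose $p_0+p_1>1$ almost surely, and set $\gamma_z^\circ=(p_0+p_1-1)/p_z$. Let $\mathcal E_z$ consist of the conditional laws whose density with respect to $F_z(\cdot\mid X,z)$ lies between $\ell_z(\gamma_z^\circ)/\gamma_z^\circ$ and $h_z(\gamma_z^\circ)/\gamma_z^\circ$. If $\mathcal C$ contains the monotone law, the compatible pairs of laws of $Y(0)$ and $Y(1)$ given $(X,U=01)$ form exactly $\mathcal E_0\times\mathcal E_1$.

PLY's Theorem 1 is the case in which $\mathcal C$ contains only the monotone law. Their product description thus remains true with defiers. Their population bounds need not, because the covariate distribution of compliers can now vary.

## 4 Identification and estimation of sensitivity bounds

### 4.1 Joint bounds across strata

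For a bounded function $v$ of the label, define the Choquet integral

$$
I_z(v;\gamma)=\inf v+\int_{\inf v}^{\sup v}h_z\big(\gamma\{v>r\}\big)\,dr .
$$

**Theorem 2 (Sharp joint bounds).** Let $f_z(x,s,y,t)$ be Borel functions. Suppose that either

- (a) $T$ takes finitely many values and $E_z\max_t|f_z|<\infty$ for each $z$; or
- (b) $T$ is arbitrary, each $f_z$ is bounded and each $\Lambda_z$ is finite.

Over either $\mathfrak P_T$ or $\mathfrak P_U$,

$$
\sup E\sum_zf_z\{X,S(z),Y(z),T\}
=\sup_{\Gamma\in\mathcal C}\sum_z\inf_qE_z\Big[\int q\,d\gamma_z^\Gamma+I_z(f_z-q;\gamma_z^\Gamma)\Big], \tag{4}
$$

where $q$ ranges over bounded Borel functions of $(x,s,t)$. The objective on the right is concave in $\Gamma$. In case (a), its value at each $\Gamma$ is attained by a full-data law.

By convexity, (4) determines the closure of the identified set of any finite vector of stratum shares and outcome totals.

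Separate bounds for each target do not determine this set. Suppose $1<\Lambda_z<\infty$, and consider a group with a continuous outcome and three strata of positive fractions $\gamma_1,\gamma_2,\gamma_3$. The upper bounds for stratum 1 and for the union of strata 1 and 2 each require the threshold weights described below. Between the two thresholds, strata 1 and 3 would have total probability $\ell_z(\gamma_1)+\ell_z(\gamma_3)$. This is less than the required $\ell_z(\gamma_1+\gamma_3)$, by strict convexity. So the two sharp bounds are never attained together, although they are at $\Lambda_z=1$ and $\Lambda_z=\infty$.

### 4.2 Partial identification within a target stratum

Now let $T$ be binary, and identify a law for $T$ with its mass at one. For $f_z\in L^1(P_z)$, consider

$$
\psi=E\Big[\sum_zf_z\{X,S(z),Y(z)\}\Bigm|T=1\Big]
$$

over the compatible laws with $P(T=1)>0$, assuming that some exist. The choice $f_1=y$, $f_0=-y$ gives the assignment effect. We treat the upper endpoint $\psi_+$; changing signs gives the lower one.

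Put $D=f_Z(X,S,Y)$, and let $Q$ be its quantile function given $X=x$, $Z=z$, $S=s$. Suppressing $(x,s)$, define

$$
G_z(\gamma)=h_z(\gamma)\int_{1-\tau_z(\gamma)}^1Q(v)\,dv+\ell_z(\gamma)\int_0^{1-\tau_z(\gamma)}Q(v)\,dv. \tag{5}
$$

Here $G_z(\gamma)/\gamma$ is PLY's conditional upper bound at a known fraction $\gamma$. As in Rockafellar and Uryasev (2000) and Dorn, Guo and Kallus (2025), it has a dual form, based on

$$
\phi_z(\gamma,q,y)=\gamma q+h_z(\gamma)(y-q)_+-\ell_z(\gamma)(q-y)_+ .
$$

Write $\bar\phi_z(\gamma,q)$ for the conditional mean of $\phi_z(\gamma,q,D)$ in the group.

**Corollary 2 (Sharp effect bounds).** We have $G_z(\gamma)=\inf_q\bar\phi_z(\gamma,q)$, and $G_z$ is concave. The identified set of $\psi$ is an interval with upper endpoint

$$
\psi_+=\inf\{\lambda:\Psi(\lambda)\le0\},\qquad
\Psi(\lambda)=\sup_{\Gamma\in\mathcal C}\Big\{\sum_zE_zG_z(\gamma_z^\Gamma)-\lambda\,\Gamma(T=1)\Big\}. \tag{6}
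$$

If $\psi_+$ is finite, then $\Psi(\psi_+)=0$. If $\inf_{\mathcal C}\Gamma(T=1)>0$, this is the only root.

The passage from a ratio to a root is due to Dinkelbach (1967), and SKK use it at $\Lambda_z=\infty$. Corollary 2 shows that the inner problem stays concave when the sensitivity limits move with the unknown proportions.

**Corollary 3 (When the monotone bounds survive).** Let $\mathcal C$ be unrestricted and $T=\mathbb 1\{U=u\}$. Put $p_z=P(S=u_z\mid X,Z=z)$ and

$$
\underline c=\Big(\sum_zp_z-|\mathcal Z|+1\Big)_+,\qquad \bar c=\min_zp_z,\qquad g_X(c)=\sum_zp_zG_z(c/p_z),
$$

with $g_X(0)=0$. Then $\Psi(\lambda)=E\max_{\underline c\le c\le\bar c}\{g_X(c)-\lambda c\}$.

Suppose $E\underline c>0$, and put $\psi_+^\circ=Eg_X(\underline c)/E\underline c$. Then $\psi_+\ge\psi_+^\circ$. Equality holds if and only if the right derivative satisfies $g_X'(\underline c)\le\psi_+^\circ$ almost surely on $\{\underline c<\bar c\}$.

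For compliers in the setting of Corollary 1, $\psi_+^\circ$ is PLY's bound. At $\Lambda_z=\infty$, the derivative condition is the first-order condition of SKK.

**Example 1.** Take the complier effect with $p_0=p_1=3/5$, $\Lambda_0=\Lambda_1=3$ and $X$ uniform on $\{0,1\}$. In the groups $Z=S$, let the outcomes be uniform on intervals of length one. Let their mean difference $m_X$ be $1/5$ at $X=0$ and $-29/30$ at $X=1$. With $\gamma=5c/3\in[1/3,1]$,

$$
g_X(c)=\tfrac35\{\gamma m_X+\gamma(1-\gamma)/2\}.
$$

Monotonicity sets $\gamma=1/3$ and gives $\psi_+^\circ=-1/20$. A constant odds ratio between $S(0)$ and $S(1)$ makes $\gamma$ constant, so its bound is no larger. However, $\gamma=2/3$ at $X=0$ and $\gamma=1/3$ at $X=1$ give the value $1/30$, and they satisfy the first-order conditions at $\lambda=1/30$. Hence $\psi_+=1/30$. Every constant odds ratio implies a negative effect, yet the sign is not identified.

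### 4.3 Robust estimation with unidentified mixture proportions

Let $S$ take finitely many values, and let $\mathcal C$ consist of all laws with $U$ in a given set $\mathcal R$. Take $T=\mathbb 1\{U\in A\}$ with $A\subseteq\mathcal R$, and let $1<\Lambda_z\le\infty$.

Index by $j=(z,s)$ the groups that contain a stratum in $\mathcal R$. Put $p_j=P(S=s\mid X,Z=z)$ and $M_{ju}=\mathbb 1\{u_z=s\}$. A subscript $j$ denotes the corresponding quantity in group $j$. Then $\Psi(\lambda)=EV_X(\lambda)$, where

$$
V_X(\lambda)=\max_{\pi\ge0,\ M\pi=p}\Big\{\sum_jp_jG_j(\gamma_j)-\lambda\pi(A)\Big\},\qquad
\gamma_j=\frac1{p_j}\sum_{u\in A}M_{ju}\pi_u. \tag{7}
$$

Call a group *relevant* if it contains a stratum in $A$ and $f_z\not\equiv0$. We assume that such a group exists, and set $D=0$ in all other groups, both in the true law and in the fit.

From a solution of (7), compute

$$
q_j=Q_j\{1-\tau_j(\gamma_j)\},\qquad a_j=\partial_\gamma\bar\phi_j(\gamma_j,q_j),\qquad
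\rho_u=\mathbb 1\{u\in A\}\Big(\sum_jM_{ju}a_j-\lambda\Big).
$$

Let $b$ be a vertex that minimizes $b^\top p$ over $\{b\in\operatorname{range}M:M^\top b\ge\rho\}$. Put $\beta_j=\bar\phi_j(\gamma_j,q_j)-\gamma_ja_j+b_j$. With $J=(Z,S)$, define

$$
N_\lambda=\beta^\top p+\frac1{e_Z}\Big\{\phi_J(\gamma_J,q_J,D)-\gamma_Ja_J+b_J-\sum_sp_{Z,s}\beta_{Z,s}\Big\}. \tag{8}
$$

Hats denote the same construction from fitted $\hat e_z$, $\hat p_j$ and $\hat Q_j$. This extends to (7) the primal–dual corrections for conditional linear programs of Ben-Michael (2025) and Khandamiryan and Semenova (2026).

**Assumption 3 (Sample splitting, overlap and moments).** The fits are independent of the i.i.d. sample $O_1,\dots,O_n$, and $\hat p=M\pi$ for some probability vector $\pi$. Uniformly in $x$ and $n$:

- $e_z,\hat e_z,p_j,\hat p_j$ are bounded away from zero;
- the true and fitted conditional second moments of $D$ are bounded;
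- $\inf_qE[|D-q|\mid X,J=j]$ is bounded away from zero in relevant groups;
- $\hat Q_j$ is bounded on $[1-\theta_j,\theta_j]$.

Each $\hat Q_j$ is also continuous on that interval.

Let $\Delta(X)$ be the distance from $p(X)$ to the union of the cones generated by sets of columns of $M$ of rank less than $\operatorname{rank}M$. With two arms and unrestricted binary receipt, $\Delta>0$ excludes ties in the formulas for $\underline c$ and $\bar c$. In PLY's monotone model, their overlap condition keeps $\Delta$ away from zero.

**Assumption 4 (Regularity).** We have $\inf_{\mathcal C}\Gamma(T=1)>0$ and $\Delta(X)>0$ almost surely. In relevant groups, $D$ has a uniformly bounded conditional density, and $Q_j$ is uniformly Lipschitz on a fixed neighborhood of $[1-\theta_j,\theta_j]$ in $[0,1]$.

Define the pointwise errors

$$
\varepsilon_e=\max_z|\hat e_z-e_z|,\quad \varepsilon_p=|\hat p-p|,\quad
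\varepsilon_m=\max_j\int_0^1|\hat Q_j-Q_j|,\quad
\varepsilon_Q=\max_j\sup_{[1-\theta_j,\theta_j]}|\hat Q_j-Q_j|.
$$

Let $r_e,r_p,r_m,r_Q$ be their $L^2(P_X)$ norms. Expectations hold the fits fixed, and $E_n$ is the sample mean.

**Theorem 3 (Valid and efficient inference).** Suppose Assumptions 1–3 hold and $\psi_+$ is finite.

(i) For $\lambda$ in a bounded set,

$$
E\hat N_\lambda\ge\Psi(\lambda)-C\{r_m^2+r_e(r_p+r_m)\}. \tag{9}
$$

Suppose the term in braces is $o_P(n^{-1/2})$ and $ED^4<\infty$. Let $\widehat{\mathrm{sd}}_\lambda$ be the larger of a fixed positive constant and the sample standard deviation of $\hat N_\lambda$. For $\alpha<1/2$ and the standard normal quantile $z_{1-\alpha}$, the bound

$$
\bar\psi=\sup\{\lambda:E_n\hat N_\lambda+z_{1-\alpha}\widehat{\mathrm{sd}}_\lambda/\sqrt n\ge0\}
$$

satisfies $\liminf_nP(\psi_+\le\bar\psi)\ge1-\alpha$.

(ii) Suppose Assumption 4 holds, $r_e=o_P(1)$, and

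$$
r_p^2+r_m^2+r_Q^2+r_e(r_p+r_m)+E[\varepsilon_p\mathbb 1\{\varepsilon_p\ge\Delta\}]=o_P(n^{-1/2}). \tag{10}
$$

Let $\tilde\lambda=\psi_++o_P(n^{-1/4})$ be independent of the sample. A root of the average fitted value of (7), on a separate split of size proportional to $n$, has this property. With $\hat\pi$ computed at $\tilde\lambda$, put

$$
\hat\psi_+=\tilde\lambda+E_n\hat N_{\tilde\lambda}\big/E_n\hat\pi(A).
$$

Then

$$
\hat\psi_+-\psi_+=E_n\varphi+o_P(n^{-1/2}),\qquad \varphi=N_{\psi_+}/E\pi^*(A),
$$

where $\pi^*$ solves (7) at $\psi_+$. In particular, $\sqrt n(\hat\psi_+-\psi_+)$ converges in distribution to $\mathcal N(0,E\varphi^2)$.

(iii) Under Assumption 4, suppose every vector in $\ker M^\top$ is constant within arms, as holds for unrestricted or binary monotone receipt. Then $\varphi$ is the efficient influence function.

When assignment probabilities are known, part (i) needs only $r_m=o_P(n^{-1/4})$. The principal scores may be inconsistent, the outcome may be discrete, and the data may allow an empty target stratum. If all $\Lambda_z=\infty$, the term $r_m^2$ in (9) disappears, and the inequality is the weak-duality guarantee of Ji, Lei and Spector (2023).

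The last term of (10) is $O(r_p^2)$ if $\Delta$ is bounded away from zero. It is $O(\|\varepsilon_p\|_\infty^2)$ if $P(\Delta\le v)=O(v)$. Unlike PLY's rate condition, (10) contains $r_m^2$, because the optimizing proportions now depend on the outcome laws.

## 5 Maximin assignment policies

Keep the finite stratum model of Section 4.3, allow any $\Lambda_z\in[1,\infty]$, and let $Y$ be integrable under each $P_z$. A policy $d$ assigns arm $z$ with probability $d_z(X)$. Its worst-case value is

$$
V_-(d)=\inf_{\mathfrak P_T}E\Big[\sum_zd_z(X)Y(z)\Bigm|T=1\Big].
$$

Compute $G_j$ from $D=-Y$, and put $v_z(\pi)=-\sum_sp_{z,s}G_{z,s}(\gamma_{z,s})$. Minima over $\pi$ below are over the feasible set in (7).

**Theorem 4 (Maximin policies).** Suppose $\inf_{\mathcal C}\Gamma(T=1)>0$. The maximum of $V_-$ over measurable policies is attained, and it is the unique root $\lambda^*$ of

$$
E\min_\pi\{\max_zv_z(\pi)-\lambda\pi(A)\}=0. \tag{11}
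$$

A policy is maximin if and only if $d(X)$ almost surely maximizes $\min_\pi\{\sum_zd_zv_z(\pi)-\lambda^*\pi(A)\}$.

If $\pi$ is identified, this is PLY's rule of choosing the arm with the larger conditional lower bound. Otherwise, every deterministic policy can be suboptimal.

**Example 2.** Keep $X$, $p_z$ and $\Lambda_z$ from Example 1. At $X=1$, let $Y=1/2$. At $X=0$, let $Y=0$ if $Z=S=0$, and let $Y$ be uniform on $[-5/6,7/6]$ if $Z=S=1$.

Take $\lambda=1/6$ and omit the common factor $3/5$. The contribution at $X=1$ is $1/9$. At $X=0$, it is the minimum over $\gamma\in[1/3,1]$ of $d_1(\gamma^2/2-\gamma/3)-\gamma/6$. At $\gamma=2/3$, this convex function equals $-1/9$ and has slope $d_1/3-1/6$. Hence $\lambda^*=1/6$, and every maximin policy tosses a fair coin at $X=0$. The policy that is optimal under monotonicity chooses control there, and its worst-case value is $1/8$.

## 6 Discussion

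Sharp distributional sensitivity analysis does not require identified principal scores or binary receipt. Concavity of the odds limit $h_z$ extends a restriction on one label to all strata and makes the identified set convex. Its curvature also controls the bias from estimating the least favorable proportions.

Theorem 1 needs no regularity conditions, but the later results are narrower. Formula (4) is not asserted for an infinite label with $\Lambda_z=\infty$. Theorem 3 covers finitely many strata and $\Lambda_z>1$. Inference with continuous receipt and regret bounds for estimated maximin policies are not treated here.

## Appendix A. Proofs of main results

Conditional laws are regular versions. Optimizers of the finite-dimensional programs are chosen measurably, by the measurable maximum theorem. We use the following form of Sion's (1958) theorem. If $L$ is separately continuous, concave in a variable ranging over a compact convex set, and convex in a variable ranging over a convex set, then $\max\inf L=\inf\max L$.

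### A.1 Proof of Theorem 1

**Necessity.** A law in $\mathfrak P_T$ satisfies the first condition in (3) by definition and the second by iterated expectation.

**Sufficiency.** Fix $(\Gamma,w)\in\mathcal G_T$. By (3), the $(X,S,T)$ marginal of $P_z\otimes w_z$ is the law of $(X,S(z),T)$ under $\Gamma$.

Draw $(X,U)\sim\Gamma$. Independently for each $z$, draw $Y(z)$ from the conditional law of $Y$ given $(X,S,T)$ under $P_z\otimes w_z$, evaluated at $(X,S(z),T)$. Finally, draw $Z$ with probabilities $e_z(X)$, and set $S=S(Z)$ and $Y=Y(Z)$. This law satisfies Assumptions 1 and 2, preserves $P$, and induces $(\Gamma,w)$. It also satisfies

$$
Y(z)\perp U\mid X,S(z),T. \tag{A1}
$$

For a Borel set $B$ of strata, put $\chi(t)=P(U\in B\mid X,S(z),T=t)$. By (A1), (3) and Jensen's inequality,

$$
\begin{aligned}
P\{U\in B\mid X,S(z),Y(z)\}&=\int_0^1w_z\{\chi>r\}\,dr
\le\int_0^1h_z(\gamma_z^\Gamma\{\chi>r\})\,dr\\
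&\le h_z\Big(\int\chi\,d\gamma_z^\Gamma\Big)=h_z\big[P\{U\in B\mid X,S(z)\}\big].
\end{aligned}
$$

The exceptional null set does not depend on $B$. The law therefore lies in $\mathfrak P_U\subseteq\mathfrak P_T$, which proves part 1.

**Convexity.** All candidate laws have the same assignment kernel $e$, so mixtures preserve Assumption 1. They also preserve $P$ and Assumption 2. The laws of the conditioning variables in $\gamma_z$ and $w_z$ are fixed by $P_z$. Mixing laws therefore mixes $\gamma_z$ and $w_z$ with the same constant weights. The inequality $w(B)\le h_z\{\gamma(B)\}$ is jointly convex in $(\gamma,w)$, and the normalization in (3) is linear. This proves part 2.

**Binary labels.** Suppress $z$, and evaluate $h,\ell,\tau$ at $\gamma=\gamma_z^\Gamma$. Put $k=(w-\ell)/(h-\ell)$ where $h>\ell$, and $k=\tau$ elsewhere. By (2) and (3),

$$
0\le k\le1,\qquad E_z[k\mid X,S]=\tau,\qquad w=hk+\ell(1-k).
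$$

Draw $(X,U)\sim\Gamma$ and one independent uniform variable $\xi$. Set $H_z=T$ if $\xi\le\theta_z$, and $H_z=1-T$ otherwise. Draw $Y(z)$ from $kF_z/\tau$ if $H_z=1$, and from $(1-k)F_z/(1-\tau)$ if $H_z=0$. Draw $Z$ as before.

Since $P(H_z=1\mid X,S(z))=\tau$, a branch with zero denominator has probability zero, and $Y(z)$ has conditional law $F_z$. By (2), omitting any such branch,

$$
P\{T=1,Y(z)\in dy\mid X,S(z)\}
=\Big\{\frac{\theta\gamma}{\tau}k+\frac{(1-\theta)\gamma}{1-\tau}(1-k)\Big\}F_z(dy)=wF_z(dy).
$$

Thus the law induces $(\Gamma,w)$, and $H_z$ has the stated properties. The law of $H_z$ given $(X,U)$ depends only on $T$. Hence (A1) holds and the law lies in $\mathfrak P_U$. ∎

### A.2 Proof of Corollary 1

Under any $\Gamma$, the conditional complier probability is at least $p_0+p_1-1$. Hence $\gamma_z\ge\gamma_z^\circ>0$ in the group $Z=S=z$. The complier density ratio $w_z/\gamma_z$ lies in $[\ell_z(\gamma_z)/\gamma_z,\ h_z(\gamma_z)/\gamma_z]$. By (1), this interval shrinks as $\gamma_z$ increases, so each compatible pair lies in $\mathcal E_0\times\mathcal E_1$.

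Conversely, take a pair in this product, with density ratios $W_z$. Apply Theorem 1 to the monotone law, with $w_z=\gamma_z^\circ W_z$ on $\{S=z\}$ and $w_z=0$ elsewhere. ∎

### A.3 Proof of Theorem 2

By Theorem 1, the arms can be optimized separately once $\Gamma$ is fixed. Fix $\Gamma$ and $z$, and write $\gamma=\gamma_z^\Gamma$. The layer-cake formula gives $\int v\,dw\le I_z(v;\gamma)$ for $w\in K_z(\gamma)$. Applying this to $v=f_z-q$ and using the normalization in (3) proves "$\le$" in (4).

**Finite labels.** The layer-cake bound is attained by the greedy allocation of Edmonds (1970). For finite $\Lambda_z$, number the labels in decreasing order of $v$, and set

$$
w_k=h_z(\gamma_1+\dots+\gamma_k)-h_z(\gamma_1+\dots+\gamma_{k-1}).
$$

For $k\in B$, deleting the terms outside $B$ from both sums can only increase this difference, by concavity. Telescoping gives $w(B)\le h_z\{\gamma(B)\}$. Equality holds on the upper level sets of $v$, so $\int v\,dw=I_z(v;\gamma)$. For $\Lambda_z=\infty$, put all the mass on a maximizer of $v$. Both choices are measurable.

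The kernels satisfying the first condition in (3) form a convex, weak*-compact subset of a finite product of copies of $L^\infty(P_z)$. On this set, define

$$
L(w,q)=E_z\Big[\int q\,d\gamma+\int(f_z-q)\,dw\Big].
$$

The infimum over $q$ is $E_z\int f_z\,dw$ if $w$ satisfies the normalization, and $-\infty$ otherwise. The maximum over $w$ is the expectation on the right of (4). Sion's theorem equates the two optimized values. The normalized kernels form a closed subset containing $w=\gamma$, so the maximum is attained.

**Arbitrary labels.** In case (b), choose bounded $f_z'$ within $\epsilon$ of $f_z$ in $L^1(P_z\otimes\gamma)$, depending on $t$ only through a finite partition common to all arms. Every law in $\mathfrak P_U$ with marginal $\Gamma$ has $w_z\le\Lambda_z\gamma$. Replacing $f_z$ by $f_z'$ therefore changes its expectation by at most $\Lambda_z\epsilon$. Also, $h_z$ is $\Lambda_z$-Lipschitz and fixes $0$ and $1$, so

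$$
|I_z(v;\gamma)-I_z(v';\gamma)|\le\Lambda_z\int|v-v'|\,d\gamma .
$$

Apply the finite case to $f'$, choosing the attaining law in $\mathfrak P_U$. Allowing $q$ to vary within the partition can only lower the infimum. The expectation of $f_z$ under this law is thus at least the infimum in (4) minus $2\Lambda_z\epsilon$. Let $\epsilon\downarrow0$.

Finally, $\gamma_z^\Gamma$ is affine in $\Gamma$ and $I_z$ is concave in $\gamma$. An infimum of concave functions is concave. ∎

### A.4 Proofs of Corollaries 2 and 3

Within a group, every admissible $w$ and every real $q$ satisfy

$$
E[wD]=\gamma q+E[w(D-q)]\le\bar\phi_z(\gamma,q).
$$

Take $w=h_z(\gamma)$ on the top $\tau_z(\gamma)$ fraction of $D$ and $w=\ell_z(\gamma)$ on the rest, interpolating at an atom if needed. This weight has mean $\gamma$ by (2), and its value is (5). Equality holds at $q=Q\{1-\tau_z(\gamma)\}$, or in the limit $q\to\pm\infty$ if $\tau_z(\gamma)\in\{0,1\}$. Hence $G_z=\inf_q\bar\phi_z$ is the attainable maximum. It is concave because each $\bar\phi_z(\cdot,q)$ is.

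The parameter $\psi$ is a ratio of affine functionals on a convex set, so its range is an interval. By Theorem 1, $\psi_+\le\lambda$ if and only if $\Psi(\lambda)\le0$; laws with $\Gamma(T=1)=0$ contribute zero to the supremum. The function $\Psi$ is $1$-Lipschitz and decreases at rate at least $\inf_{\mathcal C}\Gamma(T=1)$. This proves Corollary 2.

For Corollary 3, Fréchet's bounds show that the possible conditional probabilities of $\bigcap_z\{S(z)=u_z\}$ form exactly $[\underline c,\bar c]$. The supremum in (6) is therefore taken pointwise in $X$. At $\lambda=\psi_+^\circ$, the choice $c=\underline c$ gives zero. So $\Psi(\psi_+^\circ)\le0$ exactly when $\underline c$ is almost surely a maximizer. By concavity, this is the stated derivative condition. ∎

### A.5 Proof of Theorem 3

Constants depend only on $M$, the $\Lambda_z$, the bounds in the assumptions and a bound on $|\lambda|$. Each dual vertex equals $B\rho$ for one of finitely many matrices $B$ determined by $M$. Thus $\hat q,\hat a,\hat b,\hat\beta$ are bounded.

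The function $\bar\phi_j(\cdot,q_j)$ is a concave majorant of $G_j$ that touches it at $\gamma_j$. Hence $a_j$ is a supergradient of $G_j$. If $Q_j$ is continuous on $[1-\theta_j,\theta_j]$, this supergradient is continuous in $\gamma_j$, so $a_j=G_j'(\gamma_j)$. A solution $\pi$ of (7) then also maximizes $\rho^\top\pi$ over the same polytope. With $\sigma=M^\top b-\rho$, linear programming duality gives

$$
\sigma\ge0,\qquad \sigma^\top\pi=0,\qquad \beta^\top p=V_X(\lambda). \tag{A2}
$$

These relations hold for the fitted program, and for the true one under Assumption 4.

#### A.5.1 Bias identity and validity

Put $\beta_j^\dagger=\bar\phi_j(\hat\gamma_j,\hat q_j)-\hat\gamma_j\hat a_j+\hat b_j$, using the true $\bar\phi_j$. Since $\phi_j$ is $1$-Lipschitz in $y$, we have $|\beta_j^\dagger-\hat\beta_j|\le\varepsilon_m$. Therefore

$$
\begin{aligned}
E[\hat N_\lambda\mid X]&=p^\top\beta^\dagger+\sum_z\Big(\frac{e_z}{\hat e_z}-1\Big)\sum_s(p_{z,s}\beta^\dagger_{z,s}-\hat p_{z,s}\hat\beta_{z,s})\\
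&=p^\top\beta^\dagger+O\{\varepsilon_e(\varepsilon_p+\varepsilon_m)\}.
\end{aligned} \tag{A3}
$$

Let $\pi^*$ be any feasible point of the true program, with fractions $\gamma_j^*$. Put $\delta_j=\gamma_j^*-\hat\gamma_j$. Substituting $\hat b^\top p=(\hat\sigma+\hat\rho)^\top\pi^*$ gives

$$
p^\top\beta^\dagger=\sum_jp_jG_j(\gamma_j^*)-\lambda\pi^*(A)+\hat\sigma^\top\pi^*+\sum_jp_j(R_{1j}+R_{2j}+R_{3j}), \tag{A4}
$$

where

$$
\begin{aligned}
R_{1j}&=\bar\phi_j(\hat\gamma_j,\hat q_j)+\delta_j\,\partial_\gamma\bar\phi_j(\hat\gamma_j,\hat q_j)-\bar\phi_j(\gamma_j^*,\hat q_j),\\
R_{2j}&=\bar\phi_j(\gamma_j^*,\hat q_j)-G_j(\gamma_j^*)\ge0,\\
R_{3j}&=\delta_j\{\hat a_j-\partial_\gamma\bar\phi_j(\hat\gamma_j,\hat q_j)\}.
\end{aligned}
$$

All three vanish in groups that are not relevant. If $\Lambda_j=\infty$, then $R_{1j}=R_{3j}=0$. In the remaining groups, (1) and Assumption 3 give a constant $\kappa>0$ such that, for all $\gamma$ and $q$,

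$$
\partial_\gamma^2\bar\phi_j(\gamma,q)\le-\frac{2(\Lambda_j-1)}{\Lambda_j^2}E[|D-q|\mid X,J=j]\le-\kappa. \tag{A5}
$$

Hence $R_{1j}\ge\kappa\delta_j^2/2$. Also, $|R_{3j}|\le\Lambda_j\varepsilon_m|\delta_j|$, because $\partial_\gamma\phi_j$ is $\Lambda_j$-Lipschitz in $y$. It follows that $R_{1j}+R_{3j}\ge-\Lambda_j^2\varepsilon_m^2/(2\kappa)$. Choosing $\pi^*$ optimal and averaging (A3) and (A4) proves (9).

For coverage, it suffices that $\lambda=\psi_+$ satisfies the inequality defining $\bar\psi$. Given the fits, the variables $\hat N_{\psi_+}(O_i)$ are i.i.d., with bounded fourth moment and mean at least $-o_P(n^{-1/2})$. Pass to a subsequence on which this remainder is almost surely negligible, and condition on the fits. Along any further subsequence on which the variance has a positive limit, Lyapunov's theorem and consistency of the sample variance give limiting coverage at least $1-\alpha$. If the variance tends to zero, Chebyshev's inequality and the floor on $\widehat{\mathrm{sd}}$ give coverage tending to one. Fatou's lemma completes part (i).

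#### A.5.2 Stability of the program

Now impose Assumption 4. Compare the true program at $\lambda$, with solution $\pi^*$, and the fitted program at $\tilde\lambda$. Let $\delta$ be the Euclidean norm of $(\delta_j)$ over relevant groups, and put

$$
\varepsilon=\varepsilon_p+\varepsilon_m+\varepsilon_Q+|\tilde\lambda-\lambda|,\qquad
\eta=\varepsilon^2+\varepsilon_p\mathbb 1\{\varepsilon_p\ge\Delta\}.
$$

In relevant groups, $G_j$ is uniformly strongly concave. For finite $\Lambda_j$ this follows from (A5). For $\Lambda_j=\infty$ it follows from $G_j'(\gamma)=Q_j(1-\gamma)$ and the density bound. The relevant $\gamma_j^*$ are therefore unique, as are $\rho$ and $\pi^*(A)$.

The identity $G_j'(\gamma)=\partial_\gamma\bar\phi_j[\gamma,Q_j\{1-\tau_j(\gamma)\}]$ shows that $G_j'$ is Lipschitz and that $\sup|\hat G_j'-G_j'|\le C\varepsilon$. Consequently,

$$
|\hat q-q|+|\hat a-a|+|\hat\rho-\rho|+|\hat\pi(A)-\pi^*(A)|\le C(\delta+\varepsilon). \tag{A6}
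$$

Next we show that

$$
|\hat b-b|\le C|\hat\rho-\rho|\qquad\text{if }\varepsilon_p<\Delta. \tag{A7}
$$

Consider the linear programs along the segment from $(\rho,p)$ to $(\hat\rho,\hat p)$. By the definition of $\Delta$, the columns in the support of any primal solution span $\operatorname{range}M$. Complementary slackness therefore makes the dual solution unique in that range. It is bounded, and limits of optimal primal–dual pairs are optimal, so it is continuous along the segment. At each point it equals one of the finitely many functions $B\rho$. A continuous selection from finitely many affine functions on an interval is Lipschitz with their largest slope. This proves (A7).

By (A2),

$$
\hat\sigma^\top\pi^*+\sigma^\top\hat\pi=(\hat b-b)^\top(p-\hat p)+(\hat\rho-\rho)^\top(\hat\pi-\pi^*).
$$

The last term equals

$$
\sum_j(\hat a_j-a_j)(\hat p_j\hat\gamma_j-p_j\gamma_j^*)-(\tilde\lambda-\lambda)\{\hat\pi(A)-\pi^*(A)\}.
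$$

Here $\hat a_j-a_j=G_j'(\hat\gamma_j)-G_j'(\gamma_j^*)+O(\varepsilon)$ and $\hat p_j\hat\gamma_j-p_j\gamma_j^*=-p_j\delta_j+O(\varepsilon)$. Strong concavity and (A6) bound the expression by $-\kappa'\delta^2+C\varepsilon(\delta+\varepsilon)$, for some $\kappa'>0$.

The term $(\hat b-b)^\top(p-\hat p)$ is at most $C\varepsilon(\delta+\varepsilon)$ if $\varepsilon_p<\Delta$, by (A6) and (A7). Otherwise it is at most $C\varepsilon_p$. Since $\sigma^\top\hat\pi\ge0$, Young's inequality yields

$$
\delta^2+\hat\sigma^\top\pi^*\le C\eta. \tag{A8}
$$

#### A.5.3 Remainder bound and asymptotic linearity

We have $R_{1j}\le C\delta^2$ and $|R_{3j}|\le C\varepsilon\delta$. By (2), in a relevant group,

$$
\partial_q\bar\phi_j(\gamma,q)=\{h_j(\gamma)-\ell_j(\gamma)\}\{P(D\le q\mid X,J=j)-1+\tau_j(\gamma)\}.
$$

This derivative is Lipschitz in $q$ and vanishes at $(\gamma_j^*,q_j)$. Hence $R_{2j}\le C(\hat q_j-q_j)^2$. Applying (A3) and (A4) at $\tilde\lambda$, and then (A6) and (A8), gives

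$$
\big|E\hat N_{\tilde\lambda}-\Psi(\lambda)+(\tilde\lambda-\lambda)E\pi^*(A)\big|\le C\{E\eta+r_e(r_p+r_m)\}. \tag{A9}
$$

The bounds (A6)–(A8) and the conditional second moments also give

$$
E(\hat N_{\tilde\lambda}-N_\lambda)^2\le C\{E\eta+r_e^2+P(\varepsilon_p\ge\Delta)\}. \tag{A10}
$$

Take $\lambda=\psi_+$ and write $\bar\pi=E\pi^*(A)>0$. Then $E\eta=o_P(n^{-1/2})$. For every $v>0$, we have $P(\varepsilon_p\ge\Delta)\le P(\Delta\le v)+r_p^2/v^2$, so (A10) is $o_P(1)$. Conditional Chebyshev's inequality, (A9) and $EN_{\psi_+}=0$ now give

$$
E_n\hat N_{\tilde\lambda}=E_nN_{\psi_+}-(\tilde\lambda-\psi_+)\bar\pi+o_P(n^{-1/2}).
$$

By (A6) and (A8), $E_n\hat\pi(A)=\bar\pi+o_P(n^{-1/4})$. Substitution into the definition of $\hat\psi_+$ proves the expansion in part (ii).

For the claim about the preliminary estimate, compare the two programs at the same $\lambda$. By (A2), (A4) and the bounds above, their values differ by $O(\eta+\varepsilon_p+\varepsilon_m)$. For each $\epsilon>0$, the average fitted value at $\lambda=\psi_+\pm\epsilon n^{-1/4}$ is therefore $\Psi(\lambda)+o_P(n^{-1/4})$. This average is continuous and nonincreasing in $\lambda$, and $\Psi$ decreases at a rate bounded away from zero. Its roots lie between these two points with probability tending to one.

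#### A.5.4 Efficiency

Let $\zeta(O)$ be bounded with mean zero, and a function of $X$ alone on $\{\Delta<v\}$ for some $v>0$. Such scores are dense in $L_0^2(P)$. Put $dP_t=(1+t\zeta)\,dP$.

The condition on $\ker M^\top$ places every vector of receipt probabilities in $\operatorname{range}M$. The relative boundary of the cone generated by $M$ is at distance at least $\Delta$ from $p$. Hence $P_t$ remains in the model for small $t$.

Treat $P_t$ as the fit. Its conditional outcome laws have density $1+O(t)$ relative to those of $P$. Each of its quantile functions is thus $Q_j$ composed with a homeomorphism of $[0,1]$ within $O(t)$ of the identity. Together with the moment bound, this shows that all four errors are uniformly $O(t)$. Moreover, $\varepsilon_p<\Delta$ for small $t$.

Write $N_{t,\lambda}$, $\Psi_t$ and $\psi_t$ for the quantities under $P_t$. By (A2),

$$
\Psi_t(\lambda)=EN_{t,\lambda}+tE[N_{t,\lambda}\zeta].
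$$

By (A9), $\Psi_t\to\Psi$ pointwise. Since $\Psi$ is strictly decreasing, $\psi_t\to\psi_+$. Applying (A9) and (A10) with $\tilde\lambda=\psi_t$ gives

$$
0=\Psi_t(\psi_t)=-(\psi_t-\psi_+)\bar\pi+tE[N_{\psi_+}\zeta]+o(|t|+|\psi_t-\psi_+|).
$$

Thus $d\psi_t/dt=E[\varphi\zeta]$ at $t=0$. The scores are dense in $L_0^2(P)$, so $\varphi$ is the canonical gradient. ∎

### A.6 Proof of Theorem 4

Apply Corollary 2 with $f_z=-d_z(x)y$. Formula (5) is positively homogeneous in $D$, so

$$
V_-(d)\ge\lambda\iff E\min_\pi\Big\{\sum_zd_z(X)v_z(\pi)-\lambda\pi(A)\Big\}\ge0.
$$

The expression in braces is linear in $d$, and continuous and convex in $\pi$. By Sion's theorem, the pointwise maximum over $d$ of its minimum is the integrand in (11). A measurable policy attains this maximum.

The left side of (11) is continuous and decreases at a rate bounded away from zero, so it has a unique root $\lambda^*$. Some policy has value at least $\lambda$ exactly when $\lambda\le\lambda^*$. At $\lambda^*$ the maximized expectation is zero. A policy therefore reaches $\lambda^*$ if and only if it attains the pointwise maximum almost surely. ∎
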